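\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\partial}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\OO}{\mathscr{O}}

\title{\bf Zero sets of monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine which sets occur, locally, as zero sets of monogenic functions. They are exactly the real analytic sets of codimension at least two, with no restriction on their singularities. The same answer holds for every operator of Dirac type with analytic coefficients, and for the singular sets of solutions of every second order elliptic equation with analytic coefficients. We also obtain a Nullstellensatz: a proper ideal of convergent power series contains all the components of a nonzero solution of a Dirac equation if and only if its height is at least two, and the solution can then be chosen with the same real zeroes as the ideal.
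\end{abstract}

\section{Introduction}

Monogenic functions share most of the linear theory of holomorphic functions, see \cite{bds}, but they cannot be multiplied or divided. This makes their zeroes hard to describe and even harder to prescribe. Colombo, Sabadini and Struppa \cite{css} introduced slice monogenic functions in order to recover polynomials and power series. They showed how whole spheres of zeroes arise in that class, and pointed out the lack of corresponding results for monogenic functions in the classical sense. Our purpose is to give the complete local answer for the latter.

What is known about these zero sets consists mainly of upper bounds. B\"ar \cite{bar1}, \cite{bar2} proved that the zero set of a nontrivial solution of a Dirac equation has codimension at least two. He also produced very irregular zero sets, for smooth operators built for the purpose. There is a parallel theory for singular and critical sets of solutions of second order equations, see \cite{hhhn}, \cite{nv}, and isolated zeroes of monogenic functions are studied in \cite{hk}.

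In the opposite direction, Enciso and Peralta-Salas \cite{eps} realize large classes of smooth submanifolds, up to diffeomorphism, as components of level sets of solutions of elliptic equations. Torres de Lizaur \cite{tdl} does so for Dirac eigenfunctions on spheres. To vanish on a given set, rather than on a deformed copy of it, there are two elementary devices. The Cauchy--Kovalevskaya theorem applies when the set lies in a smooth analytic hypersurface. A count of dimensions applies when the set is algebraic, and is used for instance in \cite{sharp}. For a general singular analytic germ of codimension two, neither device gives even one nonzero harmonic function that vanishes on it.

We will prove that B\"ar's bound is the only restriction in the analytic category. Fix any operator of Dirac type with analytic coefficients in $m\geq 3$ variables. Then every germ of a real analytic set of dimension at most $m-2$ is exactly the zero set of one of its solutions. Every such germ is also the critical set of a harmonic function, for any prescribed analytic metric. This is in sharp contrast with codimension one, where the zero sets of harmonic functions are very rigid, see \cite{lm}.

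The idea is to replace multiplication by a function with the action of a microdifferential operator that preserves the equation. Such operators form a Noetherian ring, which quantizes the functions on the space of complex null geodesics. The null geodesics that meet a set of codimension two lie in a hypersurface of that space, and we quantize an equation of this hypersurface. The obstructions to doing so are removed by an argument of Artin--Rees type. The structure theory that we use is due to Sato, Kawai and Kashiwara \cite{skk}. The passage from symbols to solutions is by the classical progressing wave expansions, see \cite{ludwig}, \cite{hamada}.

Our results are local. Remark \ref{global} shows that they have no unrestricted global version.

\section{Monogenic functions and operators of Dirac type}

Let $\rr_n$, $n\geq 2$, be the real Clifford algebra with generators $e_1,\dots,e_n$ and relations $e_ie_j+e_je_i=-2\delta_{ij}$. A function $f$ from an open subset of $\rr^{n+1}$ to $\rr_n$ is monogenic if $\pp_{x_0}f+\sum_j e_j\pp_{x_j}f=0$. We will treat this equation together with its versions with variable coefficients.

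From now on $m\geq 3$, the variables are $x_1,\dots,x_m$, and functions and sets are germs at the origin unless we say otherwise. We write $\rr\{x\}$ and $\cc\{x\}$ for the rings of convergent power series, and we extend analytic functions to complex values of $x$ without changing notation.

A proper ideal $I\subset\rr\{x\}$ has a real zero set $Z(I)$ and a complex zero set $W(I)$. We have $Z(I)=W(I)\cap\rr^m$, and the height of $I$ is $m-\dim_\cc W(I)$. A real analytic germ is a germ $Z$ of the form $Z(I)$. The ideal of all the series vanishing on $Z$ has height $m-\dim Z$, see \cite[Chapter V]{nar}.

\begin{definition}
Let $(g^{ij})$ be a symmetric matrix over $\rr\{x\}$ which is positive definite at the origin, and put $p(x,\xi)=\sum g^{ij}(x)\xi_i\xi_j$. An operator of Laplace type is an operator
$$
P=\sum g^{ij}\pp_i\pp_j+\sum b^j\pp_j+c,
$$
where $b^j$ and $c$ are $N\times N$ matrices over $\rr\{x\}$. An operator of Dirac type is an operator
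$$
D=\sum\gamma^j\pp_j+\gamma^0,
$$
where $\gamma^0,\dots,\gamma^m$ are $N\times N$ matrices over $\rr\{x\}$ and $\gamma(\xi)=\sum_{j\geq1}\gamma^j\xi_j$ satisfies $\gamma(\xi)^t\gamma(\xi)=p(x,\xi)\,\mathrm{Id}$.
\end{definition}

\begin{example}{\rm
The operator defining monogenic functions is of Dirac type, with $m=n+1$ and $N=2^n$. So are the operator $\sum e_j\pp_j$, the Cauchy--Fueter operator on the quaternions, and its octonionic analogue. So is the Dirac operator of an analytic spin manifold, twisted by an analytic connection and perturbed by an analytic potential. In particular eigenspinors are included.}
\end{example}

\begin{remark}\label{conj}{\rm
These operators are elliptic, so their solutions are analytic. If $D$ is of Dirac type and $\bar D=\sum_{j\geq1}(\gamma^j)^t\pp_j$, then $D\bar D$ is of Laplace type. Moreover $N\geq m$, because for $0\neq v\in\rr^N$ the map $\xi\mapsto\gamma(\xi)v$ is injective on $\rr^m$.}
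\end{remark}

The necessary condition is elementary. The second half of the proof is the argument of Brelot and Choquet \cite{bc}.

\begin{proposition}\label{nofactor}
Let $D$ be of Dirac type and let $f\neq0$ satisfy $Df=0$. Then the components of $f$ have no common factor $h\in\rr\{x\}$ with $h(0)=0$.
\end{proposition}

\begin{proof}
Suppose that $h$ is such a factor. After a linear change of variables we have $g^{ij}(0)=\delta_{ij}$. Let $f_0$ and $h_0$ be the homogeneous parts of lowest degree of $f$ and $h$. Then $h_0$ is not constant, it divides $f_0$, and $\sum_{j\geq1}\gamma^j(0)\pp_jf_0=0$.

If $h_0$ changes sign, then $f_0$ vanishes on a piece of smooth real hypersurface. This is noncharacteristic, so $f_0=0$, a contradiction. If $h_0$ does not change sign, take a nonzero component $v=h_0w$ of $f_0$. It is a homogeneous harmonic polynomial, so on the unit sphere it is orthogonal to the polynomial $w$ of lower degree. Thus $\int h_0w^2=0$, which is again a contradiction.
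\end{proof}

\section{Microdifferential operators}

We recall the facts that we need from \cite[Chapter II]{skk}; see also \cite[Chapters I and II]{sch} and \cite{kas}. Fix holomorphic coordinates on $\cc^m$ and the covector $\rho=(0;dx_m)$. A microdifferential operator of order at most $r$ at $\rho$ is given by its total symbol $\sum_{k\geq0}a_{r-k}(x,\xi)$. Here the $a_j$ are holomorphic on a common conic neighbourhood of $\rho$, $a_j$ is homogeneous of degree $j$ in $\xi$, and $|a_{r-k}|\leq C^{k+1}k!$ near $\rho$. The principal symbol is $a_r$. The product of the symbols $a$ and $b$ is
$$
\sum_\alpha\frac1{\alpha!}\,\pp_\xi^\alpha a\;\pp_x^\alpha b .
$$
In particular, left multiplication by a function of $x$ and right multiplication by $\pp_j$ act on total symbols as ordinary multiplications.

We denote the resulting ring by $\EE$ and its filtration by $\EE(r)$. It contains the differential operators. The quotient $\OO=\EE(0)/\EE(-1)$ is the ring of convergent power series in $x$ and $\xi_1/\xi_m,\dots,\xi_{m-1}/\xi_m$. We write $(y,\eta)$ for a second copy of the variables $(x,\xi)$.

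\begin{itemize}
\item[(E1)] A square matrix of order $r$ whose principal symbol is invertible at $\rho$ has an inverse of order $-r$.

\item[(E2)] The ring $\EE(0)$ is left and right Noetherian, in any number of variables.

\item[(E3)] (Division.) Let $G\in\EE(0)$, and suppose that the restriction of its principal symbol to the $y_1$-axis through $\rho$ has a zero of finite order $r$ at $\rho$. Then every $A\in\EE(0)$ can be written as $A=GS+\sum_{j<r}y_1^jR_j$, where $S,R_j\in\EE(0)$ and the symbols of the $R_j$ do not depend on $y_1$. (Division on one side follows from division on the other by taking formal adjoints.)

\item[(E4)] (Quantized contact transformations.) Let $q(x,\xi)$ be homogeneous of degree one, with $q(\rho)=0$ and $\pp_\xi q(\rho)\neq0$. There are homogeneous symplectic coordinates $(y,\eta)$ near $\rho$ with $\eta_1=q$ and $\rho=(0;dy_m)$. There is a ring isomorphism $\Phi$, from the operators in $(x,\xi)$ to the operators in $(y,\eta)$, which preserves orders and principal symbols.

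\item[(E5)] (Boutet de Monvel--Kr\'ee \cite{bk}.) For a scalar or matrix operator $A$ of order $0$, a polydisc $\omega$ centred at $\rho$, and $\tau>0$, put
$$
\|A\|=\sum_{k,\alpha,\beta}\frac{2(2m)^{-k}k!}{(k+|\alpha|)!\,(k+|\beta|)!}\,
\sup_\omega|\pp_y^\alpha\pp_\eta^\beta a_{-k}|\;\tau^{2k+|\alpha|+|\beta|}.
$$
This is finite when $\omega$ and $\tau$ are small, and $\|AB\|\leq\|A\|\,\|B\|$. A formal symbol with finite norm belongs to $\EE(0)$.
\end{itemize}

The next lemma is standard. We include the proof because we need it for matrices.

\begin{lemma}\label{normal}
Let $R$ be a square matrix of order one with principal symbol $\eta_1\mathrm{Id}$. There is an invertible matrix $B$ of order zero, with invertible principal symbol, such that $RB=B\pp_{y_1}$.
\end{lemma}

\begin{proof}
Write $R=\pp_{y_1}+R_0$ with $R_0$ of order zero. The equation to be solved is $\pp B/\pp y_1=-R_0B$. Let $J$ denote integration of total symbols in $y_1$, starting from $0$, and let $\delta$ be the radius of $\omega$ in the variable $y_1$. Separating the terms with $\alpha_1=0$ from those with $\alpha_1\geq1$ in (E5), we get $\|JA\|\leq(\delta+\tau)\|A\|$.

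The norm of $R_0$ does not increase when $\delta$ and $\tau$ decrease, so we may assume that $(\delta+\tau)\|R_0\|<1$. Then $B=\mathrm{Id}-J(R_0B)$ is solved by iteration. The principal symbol of $B$ is the identity for $y_1=0$, and (E1) applies.
\end{proof}

We will also need the following form of the Artin--Rees argument.

\begin{lemma}\label{AR}
Let $\CC$ be a right Noetherian ring, let $h\in\CC$ satisfy $h\CC=\CC h$, and let $\MM$ be a finitely generated right $\CC$-module. Suppose that $F\in\CC$ satisfies $\MM h^kF\subset\MM h^{k+1}$ for all $k\geq0$. Then for every $v\in\MM$ there are $k\geq1$ and $R\in\CC$ such that
$$
v\,(F^k-Rh)=0 .
$$
\end{lemma}

\begin{proof}
The sets $\MM_k=\{w\in\MM\ |\ wh^k\in v\CC\}$ are submodules, because $\CC h^k=h^k\CC$. They increase with $k$, so $\MM_k=\MM_{k-1}$ for some $k\geq1$. By hypothesis $vF^k=wh^k$ for some $w\in\MM$. Then $w\in\MM_k=\MM_{k-1}$, so $wh^{k-1}=vR$ for some $R\in\CC$. Hence $vF^k=vRh$.
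\end{proof}

\section{Progressing waves with amplitudes in an ideal}

Let $P$ be of Laplace type, and let
$$
\Sigma=\{(x,\xi)\ |\ \xi\neq0,\ p(x,\xi)=0\}
$$
be its complex characteristic set. The integral curves of the Hamilton field of $p$ in $\Sigma$ are the bicharacteristics. Their projections to $\cc^m$ are the null geodesics of the metric.

\begin{definition}\label{adapted}
A phase is a germ $s\in\cc\{x\}$ with $s(0)=0$, $ds(0)\neq0$ and $p(x,ds(x))=0$. Let $W$ be a complex analytic germ at $0$. A pair $(s,\varphi)$ is adapted to $W$ if $s$ is a phase and, with $\rho=(0,ds(0))$, the following hold.
\begin{itemize}
\item[1.] The germ of null geodesic determined by $\rho$ is not contained in $W$.
\item[2.] $\varphi$ is a germ of holomorphic function on $\Sigma$ at $\rho$, homogeneous of degree zero, constant along the bicharacteristics, and zero at the points $(x,\xi)$ with $x\in W$.
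\end{itemize}
\end{definition}

For a phase $s$, a matrix function $a$ and a function $\psi$ of one variable we have
\begin{equation}\label{chain}
P\big(a\,\psi(s)\big)=(La)\,\psi'(s)+(Pa)\,\psi(s),
\end{equation}
where $L$ is a first order operator depending only on $P$ and $s$. The term in $\psi''$ is absent because $p(x,ds)=0$. The following result is the main step of the paper.

\begin{proposition}\label{key}
Let $I\subset\cc\{x\}$ be a proper ideal with generators $g_1,\dots,g_d$ and zero set $W$, and let $(s,\varphi)$ be adapted to $W$. There are $N\times N$ matrices $c_{ik}$, $1\leq i\leq d$, $k\geq0$, holomorphic on a common neighbourhood of $0$ and satisfying $|c_{ik}|\leq C^{k+1}k!$ there, such that the matrices $a_k=\sum_ig_ic_{ik}$ satisfy
\begin{equation}\label{transport}
La_0=0,\qquad La_{k+1}+Pa_k=0\quad(k\geq0).
\end{equation}
Moreover $a_0(x)=\varphi(x,ds(x))^\mu\,\beta(x)$, with $\mu\geq1$ and $\beta(0)$ invertible.
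\end{proposition}

\begin{proof}
{\it Step 1: normal form.} Choose holomorphic coordinates with $x_m=s$. Then $\rho=(0;dx_m)$ and $g^{mm}=0$. Consider the scalar operator
$$
T=\pp_m^{-1}\sum g^{ij}\pp_i\pp_j\ \in\ \sum_{j<m}\EE\,\pp_j .
$$
This inclusion shows that
\begin{equation}\label{leftideal}
\text{the total symbol of every element of $\EE T$ vanishes for $\xi_1=\dots=\xi_{m-1}=0$.}
\end{equation}

The principal symbol of $T$ is $q=p/\xi_m$. Since $p$ is nondegenerate, $\pp_\xi q(\rho)\neq0$, and we may take $(y,\eta)$ and $\Phi$ as in (E4). By Lemma \ref{normal}, after composing $\Phi$ with an inner automorphism we have $\Phi(T)=\pp_{y_1}$. In Steps 1 to 3 we identify operators with their images under $\Phi$. Now $\Sigma=\{\eta_1=0\}$, and the bicharacteristics are the lines in $\Sigma$ parallel to the $y_1$-axis.

The matrix $\pp_m^{-1}P$ has principal symbol $\eta_1\mathrm{Id}$. Lemma \ref{normal} therefore gives a matrix $B$ of order zero, with invertible principal symbol, such that
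\begin{equation}\label{PB}
PB=\pp_mBT .
\end{equation}

Let $\CC\subset\EE(0)$ be the ring of the scalar operators whose symbols depend neither on $y_1$ nor on $\eta_1$. Its elements commute with $T$. It is the ring $\EE(0)$ in $m-1$ variables, so it is Noetherian by (E2). The element $h=\pp_{y_m}^{-1}$ belongs to $\CC$. Conjugation by $h$ preserves $\CC$ and principal symbols, and $\EE(-1)=\EE(0)h$.

\medskip
{\it Step 2: a finitely generated module.} Put
$$
\KK=\sum_ig_i\,\EE(0)+\EE(-1)\,T,\qquad\NN=\EE(0)/\KK .
$$
Since $\CC$ commutes with $T$, both are right $\CC$-modules. We claim that $\NN$ is finitely generated.

By condition 1 of Definition \ref{adapted}, some $g_i$ does not vanish identically along the bicharacteristic through $\rho$. This curve is the $y_1$-axis, so (E3) applies with $G=g_i$. Every $A\in\EE(0)$ is thus congruent modulo $\KK$ to $\sum_{j<r}y_1^jR_j$, with $R_j$ independent of $y_1$ and $r$ independent of $A$. Setting $\eta_1=0$ in the symbol of $R_j$, we write $R_j=R_j'+S_jT$ with $R_j'\in\CC$ and $S_j\in\EE(-1)$. Hence the classes of $1,y_1,\dots,y_1^{r-1}$ generate $\NN$.

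\medskip
{\it Step 3: quantization of a power of $\varphi$.} By condition 2, $\varphi$ is a function of $y_2,\dots,y_m,\eta_2,\dots,\eta_m$, homogeneous of degree zero. We regard it as an element of $\OO$. It vanishes on the zero set of the ideal
$$
\mathfrak a=(g_1,\dots,g_d,\eta_1/\eta_m)\subset\OO .
$$
By R\"uckert's Nullstellensatz, $\varphi^e\in\mathfrak a$ for some $e\geq1$.

Every element of $\mathfrak a$ is the principal symbol of order zero of an element of $\KK$. Therefore, if $F'\in\CC$ has principal symbol $\varphi^e$, then $\EE(0)F'\subset\KK+\EE(-1)$, that is, $\NN F'\subset\NN h$. Fix one such operator $F$. Each $h^kFh^{-k}$ is another one, so
$$
\NN h^kF=\NN(h^kFh^{-k})h^k\subset\NN h^{k+1}\qquad(k\geq0).
$$

We apply Lemma \ref{AR} to $\MM=\NN^{N^2}$ and to the element $v$ formed by the classes of the entries of $B$. We obtain an operator $C_0=F^k-Rh\in\CC$, with principal symbol $\varphi^{ek}$, such that all the entries of
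$$
A=BC_0
$$
belong to $\KK$. By (\ref{PB}) we also have $PA=\pp_mBTC_0=\pp_mBC_0T$, so all the entries of $PA$ belong to $\EE T$.

\medskip
{\it Step 4: the amplitudes.} We return to the coordinates $(x,\xi)$. Write the total symbol of $A$ at $\xi=(0,\dots,0,\lambda)$ as $a=\sum_{k\geq0}a_k(x)\lambda^{-k}$. The entries of $A$ lie in $\KK$, so (\ref{leftideal}) gives $a_k=\sum_ig_ic_{ik}$, where the $c_{ik}$ come from the total symbols of finitely many elements of $\EE(0)$. This gives the common neighbourhood and the bounds.

At the same covectors, the total symbol of $PA$ is the formal series
$$
e^{-\lambda s}P(e^{\lambda s}a)=\lambda La+Pa .
$$
It vanishes by (\ref{leftideal}), and this is (\ref{transport}). Finally, $a_0$ is the principal symbol of $BC_0$ at $(x,ds(x))\in\Sigma$, so it has the stated form with $\mu=ek$.
\end{proof}

\begin{proposition}\label{waves}
In the situation of Proposition \ref{key}, the series
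$$
u_\ell=\sum_{k\geq0}a_k\,\frac{s^{k+\ell}}{(k+\ell)!},\qquad\ell\geq2,
$$
converge on a neighbourhood of $0$ which does not depend on $\ell$. Their entries belong to $I$, and $Pu_\ell=0$. If $Q=\sum Q^j\pp_j+Q^0$ is a first order operator with holomorphic matrix coefficients, then at every point $x$ near $0$ with $s(x)\neq0$ we have
\begin{equation}\label{limit}
\lim_{\ell\to\infty}\frac{(\ell-1)!}{s(x)^{\ell-1}}\,(Qu_\ell)(x)=\Big(\sum_jQ^j(x)\,\pp_js(x)\Big)a_0(x).
\end{equation}
\end{proposition}

\begin{proof}
Enlarge $C$ so that $|a_k|\leq C^{k+1}k!$, and work where $C|s|<1/2$. For $k\geq1$ we have $k!\,\ell!/(k+\ell)!\leq1/(\ell+1)$. Hence the series converge and
$$
u_\ell=\frac{s^\ell}{\ell!}\,w_\ell,\qquad w_\ell\to a_0\ \text{ uniformly.}
$$
The series formed with the $c_{ik}$ converge as well, so the entries of $u_\ell$ lie in $I$. By (\ref{chain}), the coefficient of $s^{k+\ell}/(k+\ell)!$ in $Pu_\ell$ is $La_{k+1}+Pa_k$ for $k\geq0$, and $La_0$ for $k=-1$. Thus $Pu_\ell=0$ by (\ref{transport}). Finally,
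$$
Qu_\ell=\frac{s^{\ell-1}}{(\ell-1)!}\Big(\sum_jQ^j(\pp_js)\,w_\ell+\frac s\ell\,Qw_\ell\Big),
$$
and $Qw_\ell$ is locally bounded, uniformly in $\ell$, by the Cauchy estimates.
\end{proof}

\section{The zero set theorem and its consequences}

We now need enough adapted pairs to exclude every real point outside the given set. This is where we use the codimension and the positivity of the metric. The facts about analytic sets that we use can be found in \cite{chirka}. One of them is the strong Noetherian property: near a given point, the common zero set of any family of holomorphic functions on a fixed open set is the common zero set of a finite subfamily.

\begin{lemma}\label{geometry}
Let $I\subset\rr\{x\}$ be a proper ideal of height at least two. There are finitely many pairs $(s_\nu,\varphi_\nu)$ adapted to $W=W(I)$ with the following property. For every real $x\notin Z(I)$ near $0$, the covectors
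$$
s_\nu(x)\,\varphi_\nu(x,ds_\nu(x))\,ds_\nu(x)
$$
span $\cc^m$.
\end{lemma}

\begin{proof}
Let $\exp$ be the complexified exponential map of the metric, and let $\Gamma(x,z)$ be the value of the metric on $\exp_x^{-1}z$. Choose a neighbourhood $U$ of $0$ in $\cc^m$ such that these are holomorphic on $U\times U$, and such that $W\cap U$ is a finite union of irreducible analytic sets of dimension at most $m-2$, all passing through $0$. For real $x\neq0$ near $0$ we have $\Gamma(x,0)>0$. Thus $\Gamma(x,\cdot)$ vanishes identically on none of these sets, and
\begin{equation}\label{conoid}
\dim\{z\in W\cap U\ |\ \Gamma(x,z)=0\}\leq m-3 .
\end{equation}

The tangent cone of $W$ at $0$ has dimension at most $m-2$, while the null cone has dimension $m-1$. Hence there is a point $\rho_0=(0,\theta^0)\in\Sigma$ whose null geodesic has its tangent vector outside the tangent cone of $W$. The same is then true for all $(0,\theta)\in\Sigma$ near $\rho_0$, so their null geodesics are not contained in $W$.

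The bicharacteristics define a nonsingular foliation of $\Sigma/\cc^*$ near $\rho_0$. Choose a flow box $\Delta\times\Omega$ around $\rho_0$, with leaves $\Delta\times\{w\}$ and lying over $U$. We take it so small that two points of a leaf, lying over $x$ and $z$, are related by $\exp_x^{-1}z=tv$, where $v$ is the null tangent vector at $x$ and $t\in\cc$.

Let $V$ be the set of points of the box that lie over $W$. The point $\rho_0$ is isolated in the intersection of $V$ with its leaf. After shrinking the box, the projection $V\to\Omega$ is therefore finite and proper, and its image is the common zero set of holomorphic functions $\varphi_1,\dots,\varphi_r$ on $\Omega$. We regard these as functions on $\Sigma$.

Next we choose the phases. After permuting the coordinates, $\pp_{\xi_1}p(\rho_0)\neq0$. Let $\Theta$ be a small connected neighbourhood of $\theta^0$ in the null cone at $0$. For $\theta\in\Theta$ let $s_\theta$ be the solution of
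$$
p(x,ds_\theta)=0,\qquad s_\theta=\theta\cdot x\ \text{ on }\{x_1=0\},\qquad ds_\theta(0)=\theta .
$$
It is holomorphic in $(x,\theta)$ on $U_1\times\Theta$, for a neighbourhood $U_1$ of $0$. We shrink $U_1$ and $\Theta$ so that all the points $(x,ds_\theta(x))$ lie in the box, and so that $\theta\mapsto ds_\theta(x)$ is a local biholomorphism into the null cone at $x$. This is possible because the map is the identity for $x=0$. Every pair $(s_\theta,\varphi_i)$ is adapted to $W$.

Since $m\geq3$, the null cone is irreducible, so each of its nonempty open subsets spans $\cc^m$. In particular $m$ of the functions $s_\theta$ form a coordinate system at $0$. After shrinking $U_1$ again, $\theta\mapsto s_\theta(x)$ is not identically zero for any $x\in U_1\setminus\{0\}$.

Now let $x\in U_1$ be real and not in $Z(I)$. Then $x\notin W$, and in particular $x\neq0$. Suppose that $\varphi_i(x,ds_\theta(x))=0$ for all $i$ and all $\theta$. Then an open set of null directions at $x$ consists of directions of geodesics that meet $W\cap U$. This open set has dimension $m-2$. However, it is covered by the image of the set in (\ref{conoid}) under the holomorphic map $z\mapsto[\exp_x^{-1}z]$, which is impossible.

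Hence, for some $i$, the function $s_\theta(x)\varphi_i(x,ds_\theta(x))$ is nonzero on a dense open subset of $\Theta$. The covectors
$$
s_\theta(x)\,\varphi_i(x,ds_\theta(x))\,ds_\theta(x),\qquad\theta\in\Theta,\ 1\leq i\leq r,
$$
therefore span $\cc^m$. Their $m\times m$ determinants are holomorphic in $x\in U_1$. By the strong Noetherian property, finitely many pairs suffice in a smaller neighbourhood of $0$.
\end{proof}

\begin{theorem}\label{general}
Let $P$ be of Laplace type on $\rr^N$-valued functions. Let $Q=\sum_{j\geq1}Q^j\pp_j+Q^0$, where the $Q^j$ are $N'\times N$ matrices over $\rr\{x\}$. Suppose that $N'\geq m$ and that the columns of $Q^1(0),\dots,Q^m(0)$ span $\rr^{N'}$. Then for every proper ideal $I\subset\rr\{x\}$ of height at least two there is a real solution of $Pu=0$ whose components belong to $I^2$ and such that
$$
\{Qu=0\}=Z(I)
$$
as germs at the origin.
\end{theorem}

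\begin{proof}
Put $Z=Z(I)$ and take the pairs $(s_\nu,\varphi_\nu)$ of Lemma \ref{geometry}. We apply Propositions \ref{key} and \ref{waves} to each of them and to the ideal $I^2\cc\{x\}$, whose zero set is $W(I)$. The columns of the resulting matrices $u_\ell$ form a countable family $\mathcal F$ of solutions, all holomorphic on one neighbourhood of $0$.

Let $x\notin Z$ be real and near $0$, and let $E_x\subset\cc^{N'}$ be the span of the vectors $(Qu)(x)$, $u\in\mathcal F$. If $s_\nu(x)\varphi_\nu(x,ds_\nu(x))\neq0$, then the corresponding matrix $a_0(x)$ is invertible. By (\ref{limit}), $E_x$ then contains the image of $\sum_jQ^j(x)\pp_js_\nu(x)$. The covectors $ds_\nu(x)$ with this property span $\cc^m$. Hence $E_x$ contains the image of every $Q^j(x)$, $j\geq1$, and so $E_x=\cc^{N'}$.

By the strong Noetherian property, applied to the $N'\times N'$ determinants, a finite subfamily of $\mathcal F$ has the same spanning property near $0$. Let $v_1,\dots,v_M$ be the real and imaginary parts of its members on $\rr^m$. They are solutions, since $P$ is real, and their components belong to $I^2$. On a real neighbourhood $U$ of $0$ the vectors $Qv_j$ vanish on $Z$ and span $\rr^{N'}$ at every point of $U\setminus Z$.

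It follows that
$$
\Big\{(x,t)\in(U\setminus Z)\times\rr^M\ \Big|\ \sum t_j(Qv_j)(x)=0\Big\}
$$
is a manifold of dimension $m+M-N'\leq M$. By Sard's theorem its projection to $\rr^M$ has a regular value $t$. Put $u=\sum t_jv_j$. The set $\{Qu=0\}\setminus Z$ is then discrete in $U\setminus Z$. It is also semianalytic. If $0$ were in its closure, the curve selection lemma would give an arc in it. Thus it is empty near $0$.
\end{proof}

We can now state our main results.

\begin{theorem}\label{nullstellensatz} (Nullstellensatz)
Let $D$ be an operator of Dirac type and let $I\subset\rr\{x\}$ be a proper ideal. The following are equivalent.
\begin{itemize}
\item[1.] The height of $I$ is at least two.
\item[2.] There is a nonzero solution of $Df=0$ whose components belong to $I$.
\item[3.] There is a nonzero solution of $Df=0$ whose components belong to $I$ and whose zero set is $Z(I)$.
\end{itemize}
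\end{theorem}

\begin{proof}
Assume 1. By Remark \ref{conj}, Theorem \ref{general} applies to $P=D\bar D$ and $Q=\bar D$. The function $f=\bar Du$ satisfies $Df=0$ and has zero set $Z(I)$, so it is not zero. Its components lie in $I$, because those of $u$ lie in $I^2$. This proves 3, and 3 implies 2.

Since $\rr\{x\}$ is factorial, a nonzero ideal of height one is contained in a principal prime ideal. Hence 2 implies 1 by Proposition \ref{nofactor}.
\end{proof}

\begin{theorem}\label{main} (Zero sets)
Let $D$ be an operator of Dirac type and let $Z$ be a germ of a subset of $\rr^m$ containing the origin. Then $Z$ is the zero set of a nonzero solution of $Df=0$ if and only if it is a real analytic germ of dimension at most $m-2$. In that case $f$ can be chosen to vanish on $Z$ to at least any prescribed order.

In particular, the germs of zero sets of nonzero monogenic functions in $\rr^{n+1}$ are exactly the real analytic germs of dimension at most $n-1$.
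\end{theorem}

\begin{proof}
If $Z$ is the zero set of $f\neq0$, the components of $f$ generate an ideal of height at least two, by Theorem \ref{nullstellensatz}. Thus $\dim Z\leq m-2$. Conversely, apply the same theorem to any power of the ideal of all the series that vanish on $Z$.
\end{proof}

\begin{theorem}\label{critical} (Singular and critical sets)
Let $P$ be a scalar elliptic operator of second order with real analytic coefficients, and let $Z$ be a germ of a subset of $\rr^m$ containing the origin. Then $Z=\{u=0,\ \nabla u=0\}$ for some nonzero solution of $Pu=0$ if and only if $Z$ is a real analytic germ of dimension at most $m-2$. In that case $u$ can be chosen so that $Z$ is also its whole critical set $\{\nabla u=0\}$.
\end{theorem}

\begin{proof}
The set $\{u=0,\ \nabla u=0\}$ is analytic. If its dimension were at least $m-1$, the Cauchy data of $u$ would vanish on a piece of analytic hypersurface, and $u$ would be zero. For the converse, either $P$ or $-P$ is of Laplace type. Apply Theorem \ref{general} with $N=1$, $Q=\nabla$, and $I$ the ideal of $Z$.
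\end{proof}

The zero set of a holomorphic function of two variables meets a small sphere in an iterated torus link. For the larger class of solutions of the Cauchy--Fueter equation nothing of this restriction survives.

\begin{corol}
Let $K$ be any smooth knot or link in $S^3$. There is a solution of the Cauchy--Fueter equation near $0\in\rr^4$ whose zero set meets every small sphere centred at $0$ in a link isotopic to $K$. The same holds for monogenic functions in $\rr^4$ and for critical sets of harmonic functions in $\rr^4$.
\end{corol}

\begin{proof}
Akbulut and King \cite{ak} proved that there is a real algebraic set in $\rr^4$, smooth in a punctured neighbourhood of $0$, which meets the small spheres in links isotopic to $K$. Its germ at $0$ has dimension two, so Theorems \ref{main} and \ref{critical} apply.
\end{proof}

\begin{remark}\label{global}{\rm
A closed analytic set of codimension at least two need not be the zero set of an entire monogenic function. Let $\psi$ be real on $\rr$, holomorphic in the strip $|\mathrm{Im}\,t|<1$ and continuous on its closure, with the boundary of the strip as natural boundary. Suppose that the curve $x_1=\psi(x_0)$, $x_2=\dots=x_n=0$ were the zero set of a monogenic function on $\rr^{n+1}$. That function extends holomorphically to $\cc^{n+1}$. We would therefore have $F(t,\psi(t))=0$ for a nonzero entire function $F$ of two variables, and $\psi$ would continue across some boundary point of the strip.

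We do not know whether the real zero set of every analytic subset of $\cc^{n+1}$ of codimension at least two is the zero set of an entire monogenic function.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ak} S. Akbulut, H. King, {\em All knots are algebraic}, Comment. Math. Helv., {\bf 56} (1981), 339--351.

\bibitem{bar1} C. B\"ar, {\em On nodal sets for Dirac and Laplace operators}, Comm. Math. Phys., {\bf 188} (1997), 709--721.

\bibitem{bar2} C. B\"ar, {\em Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math., {\bf 138} (1999), 183--202.

\bibitem{bk} L. Boutet de Monvel, P. Kr\'ee, {\em Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier, {\bf 17} (1967), 295--323.

\bibitem{bds} F. Brackx, R. Delanghe, F. Sommen, {\em Clifford Analysis}, Pitman Res. Notes in Math., 76, 1982.

\bibitem{bc} M. Brelot, G. Choquet, {\em Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles, Bruxelles, 1954, 45--66.

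\bibitem{chirka} E. M. Chirka, {\em Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{css} F. Colombo, I. Sabadini, D. C. Struppa, {\em Slice monogenic functions}, Israel J. Math., {\bf 171} (2009), 385--403.

\bibitem{eps} A. Enciso, D. Peralta-Salas, {\em Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math., {\bf 249} (2013), 204--249.

\bibitem{hamada} Y. Hamada, {\em The singularities of the solutions of the Cauchy problem}, Publ. Res. Inst. Math. Sci., {\bf 5} (1969), 21--40.

\bibitem{hhhn} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, N. Nadirashvili, {\em Critical sets of solutions to elliptic equations}, J. Differential Geom., {\bf 51} (1999), 359--373.

\bibitem{hk} T. Hempfling, R. S. Krau\ss har, {\em Order theory for isolated points of monogenic functions}, Arch. Math., {\bf 80} (2003), 406--423.

\bibitem{kas} M. Kashiwara, {\em D-modules and Microlocal Calculus}, Transl. Math. Monographs, 217, Amer. Math. Soc., 2003.

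\bibitem{lm} A. Logunov, E. Malinnikova, {\em On ratios of harmonic functions}, Adv. Math., {\bf 274} (2015), 241--262.

\bibitem{ludwig} D. Ludwig, {\em Exact and asymptotic solutions of the Cauchy problem}, Comm. Pure Appl. Math., {\bf 13} (1960), 473--508.

\bibitem{nv} A. Naber, D. Valtorta, {\em Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math., {\bf 70} (2017), 1835--1897.

\bibitem{nar} R. Narasimhan, {\em Introduction to the Theory of Analytic Spaces}, Lecture Notes in Math., 25, Springer, 1966.

\bibitem{skk} M. Sato, T. Kawai, M. Kashiwara, {\em Microfunctions and pseudo-differential equations}, Lecture Notes in Math., 287, Springer, 1973, 265--529.

\bibitem{sch} P. Schapira, {\em Microdifferential Systems in the Complex Domain}, Grundlehren Math. Wiss., 269, Springer, 1985.

\bibitem{sharp} {\em Sharp upper bounds for critical sets of harmonic functions}, preprint, arXiv:2612.11442.

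\bibitem{tdl} F. Torres de Lizaur, {\em Geometric structures in the nodal sets of eigenfunctions of the Dirac operator}, arXiv:1712.10310.

\end{thebibliography}
\end{document}
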